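\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cartan}{Cartan's Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\im}{\mathbf{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathtt{h}}
\newcommand{\vv}{\mathtt{v}}
\newcommand{\II}{\mathbf{II}}
\newcommand{\cub}{\mathrm{cub}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homogeneous CR 3-folds in hyperquadrics]{Homogeneous CR 3-folds in 5-dimensional real hyperquadrics via linear algebra}
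\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elementary representation theory gives a short proof of Porter's classification of the curved, homogeneous CR 3-folds that embed equivariantly in a real hyperquadric with symmetry group $SU(3,1)$ or $SU(2,2)$. Simple symmetry algebras are handled by the weights of $\mathfrak{sl}_2\C$ on $\C^4$, and solvable ones by a plane curve of degree at most three. We also prove that the embeddings are unique and make two corrections to the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The light rays of a shear-free null geodesic congruence form a 3-dimensional CR manifold $M$, which is Levi-nondegenerate when the rays twist. In Minkowski spacetime, the Kerr Theorem places $M$ in a real hyperquadric of $\mathbb{CP}^3$ on which conformal symmetries act through $SU(2,2)$ (\cite{Pen67}, \cite{NT02}). The search for highly symmetric congruences thus leads to the 3-dimensional orbits in this hyperquadric, and the same problem may be posed for the 5-sphere. To cover both, let $\h$ be a nondegenerate, indefinite Hermitian form on $\C^4$, let $\Q\subset\mathbb{CP}^3$ be its set of null lines, and let $SU_\star$ be its special unitary group, either $SU(3,1)$ or $SU(2,2)$.

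A Levi-nondegenerate 3-fold is \emph{flat} if its Cartan curvature vanishes, which means that it is locally equivalent to the 3-sphere. It is \emph{curved} if the curvature is nowhere zero. Each $\Q$ contains 3-spheres, so local embeddability is in question only for curved 3-folds.

\begin{defn}\label{equivdef}
Let $M$ be a homogeneous CR 3-fold with symmetry group $\G$. A CR embedding $f$ into $\Q$, defined near $o\in M$, is \emph{equivariant} if $o$ has a neighborhood $N$ such that each $g\in\G$ close to the identity satisfies $f\circ g=g_\star\circ f$ on $N$ for some $g_\star\in SU_\star$.
\end{defn}

Porter determined the curved models that admit such an embedding, together with the rank of the second fundamental form $\II$ (\cite[Thm.1.2]{Por21}). His proof, the only one we know of, uses moving frames; Curry and Gover (\cite{CG19}) provide a related tractor calculus. It expresses the curvature of $M$ and its covariant derivatives in the 4-jet of $\II$, derives a Bonnet-type theorem, and then solves a polynomial system. We use the symmetry from the outset, and none of these steps is needed.

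Our tools are classical. Cartan realized homogeneous 3-folds as tubes and as orbits in representations (\cite{Car32}). The modern account of Bor and Jacobowitz (\cite{BJ21}) is closest to our method, and Lemma \ref{triplelem} is a projective variant, with a converse, of their Lemma 3.1. For the role of representations in extrinsic geometry generally, see \cite{DMM21}. The compact examples below are the familiar intersections of an affine quadric with spheres (\cite{MN63}), and plane and quadric sections of the split hyperquadric are studied by Altavilla and Marini (\cite{AM26}). Lemma \ref{polarlem} is Calabi's polarization argument (\cite{Cal53}), a standard device for maps into hyperquadrics (\cite{EHZ05}).

The models are described in \S\ref{CRsec}. For real $t\neq0$, let $\g_t$ be the Lie algebra
\begin{align}\label{gt}
&[X,Y]=W,
&&[W,X]=(t+1)Y,
&&[Y,W]=(t-1)X,
\end{align}
and let $M_t$ be its simply connected group, with the left-invariant CR structure given by $JX=Y$ on the plane $\langle X,Y\rangle_\R$. We also need the tube
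\begin{align*}
M_\cub=\{(z_1,z_2)\in\C^2:\ \Im z_2=(\Im z_1)^3,\ \Im z_1>0\},
\end{align*}
whose symmetry algebra is $\R^2$ extended by the derivation $\diag(1,3)$. These 3-folds are curved, and no two are locally equivalent. In \S\ref{repsec} we convert equivariant embeddings into 4-dimensional representations. These are listed in \S\ref{simplesec} and \S\ref{solvsec}, which proves the following.

\begin{thm}\label{mainthm}
A curved, homogeneous, Levi-nondegenerate CR 3-fold $M$ has a local equivariant embedding in $\Q$ exactly in the following cases, where $\simeq$ denotes local CR equivalence:
\begin{enumerate}
\item $SU_\star=SU(3,1)$ and $M\simeq M_t$ for any $t>0$; here $\rank(\II)=2$.
\item $SU_\star=SU(2,2)$ and $M\simeq M_t$ for any $t<0$; here $\rank(\II)=2$.
\item $SU_\star=SU(2,2)$ and $M\simeq M_{1/3}$; here $\rank(\II)=1$.
\item $SU_\star=SU(2,2)$ and $M\simeq M_\cub$; here $\rank(\II)=1$.
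\end{enumerate}
In each case the equivariant embedding is unique up to local CR symmetries of $M$ and projective transformations preserving $\Q$.
\end{thm}

Items (1)--(3) are the three items of \cite[Thm.1.2]{Por21}. The two parameter families in that theorem, labeled (IX,~L) and (VIII,~K), are defined by the structure equations \eqref{coframeSE} below with $\tau=0$ and $C=2/(3B)$, for $B>0$ and $B<0$ respectively. They are therefore the $M_t$ with $t=\frac32B|B|$, and the exceptional member $B=\sqrt2/3$ is $M_{1/3}$. However, the printed statement is not true as it stands, and Theorem \ref{mainthm} corrects it in two ways.
\begin{itemize}
\item It assigns the algebra $\mathfrak{su}(2)$ to the whole first family and $\mathfrak{su}(1,1)$ to the whole second. In fact $\g_t$ is $\mathfrak{su}(2)$ for $t>1$, is solvable for $t=\pm1$, and is $\mathfrak{su}(1,1)$ otherwise; see \eqref{Killing}. In particular, the algebra in (3) is $\mathfrak{su}(1,1)$.
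\item It omits item (4). This model should still be credited to Porter: it is the one of Bianchi type VI found at the end of \cite[\S5.2]{Por21}.
\end{itemize}
We also note that the wording of \cite[Def.1.1]{Por21} lets $g_\star$ depend on the point of $M$, which would impose no condition because $SU_\star$ is transitive on $\Q$. Definition \ref{equivdef} is the sense in which equivariance is used there. Porter's separate results on flat, Levi-flat, and inhomogeneous 3-folds are neither used nor reproved here.

\vspace{\baselineskip}

\section{CR Structures}\label{CRsec}

\subsection{Basic Definitions, Curvature}\label{defsec}

We write $\im=\sqrt{-1}$, $\e$ for the exponential, and $\C E$ for the complexification of a real vector space $E$. A CR structure on a 3-manifold is a plane field $D$ with a complex structure $J:D\to D$, and it is \emph{Levi-nondegenerate} when $D$ is contact. A map into a complex manifold is \emph{CR} if its differential is complex-linear on $D$. A CR immersion is locally an equivalence onto its image, since a real 3-space contains at most one complex line.

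We quote two facts of intrinsic geometry from \cite{Car32}. Modern proofs are in the Appendix and Proposition 3.1 of \cite{BJ21}.

\begin{cartan}
Let $M$ be a connected, Levi-nondegenerate CR 3-fold.
\begin{itemize}
\item If $M$ is curved, its Lie algebra of infinitesimal CR symmetries has dimension at most three.
\item Let $\kappa$ be a real 1-form with kernel $D$, and $\eta$ a complex 1-form that is complex-linear on $D$. If
\begin{align*}
&\dd\kappa=\im\eta\wedge\overline\eta,
&&\dd\eta=a\,\eta\wedge\overline\eta+b\,\kappa\wedge\eta+c\,\kappa\wedge\overline\eta
\end{align*}
for constants $a,b,c$, then $M$ is flat if and only if $c(2|a|^2+9\im b)=0$.
\end{itemize}
\end{cartan}

By the first fact, the symmetry algebra $\g$ of a curved, homogeneous $M$ is simply transitive. Working locally, we identify $M$ with the simply connected group $\G$ of $\g$, acting by left translations, and $o$ with the identity. A left-invariant, Levi-nondegenerate CR structure on a 3-dimensional group is specified by
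\begin{align*}
&D=\langle X,Y\rangle_\R\subset\g,
&&Y=JX,
&&[X,Y]\notin D,
\end{align*}
or equivalently by the anti-CR line spanned by
\begin{align*}
L=X+\im Y\in\C\g.
\end{align*}
Local equivalences preserve infinitesimal symmetries and anti-CR lines. For curved $M$, the isomorphism class of $(\g,\C L)$ is therefore a local invariant.

Suppose that $X,Y$ extend to a basis $X,Y,W$ of $\g$ with
\begin{align}\label{brackets}
&[X,Y]=W+\tau Y,
&&[W,X]=(B+C)Y,
&&[Y,W]=(B-C)X
\end{align}
for real $\tau,B,C$. In terms of the dual basis, $\kappa=-W^*$ and $\eta=(X^*+\im Y^*)/\sqrt2$ satisfy
\begin{align}\label{coframeSE}
&\dd\kappa=\im\eta\wedge\overline\eta,
&&\dd\eta=\tfrac{\tau}{\sqrt2}\,\eta\wedge\overline\eta+\im\kappa\wedge(B\eta+C\overline\eta).
\end{align}
The second fact now reads
\begin{align}\label{flatcrit}
M\text{ is flat}\quad\Longleftrightarrow\quad C(\tau^2-9B)=0.
\end{align}

\subsection{Unimodular Algebras}\label{unimodsec}

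Suppose $\tr\ad\xi=0$ for all $\xi\in\g$, as is the case when $\g$ is simple, and put $W=[X,Y]$. The traces of $\ad X$ and $\ad Y$ are the $W$-components of $[X,W]$ and $[Y,W]$. Hence $\ad W$ preserves $D$, and it is trace-free there. In the complex coordinate $\zeta$ on $D$ with $\zeta(X)=1$, it has the form
\begin{align*}
&\zeta\mapsto\im(B\zeta+C\overline\zeta),
&&B\in\R,\quad C\in\C.
\end{align*}
Multiplying $X\in(D,J)$ by a complex number $u\neq0$ changes $(B,C)$ to $(|u|^2B,\overline u^2C)$. We may thus take $C$ real, which gives \eqref{brackets} with $\tau=0$. By \eqref{flatcrit}, $M$ is curved exactly when $BC\neq0$, and then we can arrange $C=1$. So the curved models with unimodular $\g$ are precisely the $M_t$, and they are distinguished by the invariant $t=B/|C|$.

Let $K$ be $-\frac12$ times the Killing form of $\g_t$, extended complex-bilinearly. In the basis \eqref{gt},
\begin{align}\label{Killing}
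&K=\diag(t+1,\ t-1,\ t^2-1),
&&K(L,L)=2,
&&K(\overline L,L)=2t.
\end{align}
This form is definite for $t>1$, degenerate for $t=\pm1$, and indefinite otherwise, so $\g_t$ is respectively $\mathfrak{su}(2)$, solvable, or $\mathfrak{su}(1,1)$.

\subsection{Solvable Algebras and Tubes}\label{tubesec}

If $\g$ is solvable, it has a 2-dimensional abelian ideal $\ab$. Indeed, $[\g,\g]$ is nilpotent, so it serves as $\ab$ if it is a plane. If it is a line, its centralizer has dimension at least two, and any plane between the two will do.

Since $D$ is not a subalgebra, $D\neq\ab$, and we can choose $X$ so that $Y=JX$ spans $D\cap\ab$. Put $T=\ad X|_\ab$, so that $Y$ and $TY=[X,Y]$ form a basis of $\ab$. Let $\alpha,\beta$ be the eigenvalues of $T$, and set $\tau=\alpha+\beta$ and $W=TY-\tau Y$. Then $[Y,W]=0$, and $[W,X]=\alpha\beta Y$ by the Cayley-Hamilton Theorem. This is \eqref{brackets} with $B=C=\frac12\alpha\beta$, so \eqref{flatcrit} becomes
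\begin{align}\label{tubecrit}
M\text{ is flat}\quad\Longleftrightarrow\quad\alpha\beta(\alpha-2\beta)(\beta-2\alpha)=0.
\end{align}

Assume that $T$ is invertible, as it must be for curved $M$, and put $y_0=-T^{-1}Y$. For $x\in\ab$ and $s\in\R$, let $\exp(x)\exp(sX)\in\G$ act on $\C\ab\cong\C^2$ by $z\mapsto x+\e^{sT}z$. The orbit map of $\im y_0$ is
\begin{align}\label{tubemap}
\exp(x)\exp(sX)\mapsto x+\im\e^{sT}y_0.
\end{align}
Its differential at $o$ is the identity on $\ab$ and sends $X$ to $-\im Y$, so it is a CR immersion. It identifies $M$ locally with the \emph{tube} $\ab+\im\Gamma$ over the curve
\begin{align*}
\Gamma=\{\e^{sT}y_0:s\in\R\}\subset\ab.
\end{align*}
No arc of $\Gamma$ is straight, because its velocity $-\e^{sT}Y$ and acceleration $-\e^{sT}TY$ are independent.

Every invertible $T$ and every $y_0$ with $y_0,Ty_0$ independent arise in this way: take $Y=-Ty_0$. From \eqref{tubecrit} and \S\ref{unimodsec} we read off the following examples, where $\epsilon=\pm1$.
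\begin{equation}\label{tubetable}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
T&y_0&\text{equation of }\Gamma&\text{tube}\\\hline
\left[\begin{smallmatrix}0&-\epsilon\\1&0\end{smallmatrix}\right]&(1,0)&y_1^2+\epsilon y_2^2=1&M_\epsilon\\
\diag(1,2)&(1,1)&y_2=y_1^2&\text{flat}\\
\diag(1,3)&(1,1)&y_2=y_1^3&M_\cub\text{ (curved)}
\end{array}
\end{equation}
Affinely equivalent curves have equivalent tubes, since a real affine map $y\mapsto Py+c$ is covered by the holomorphic map $z\mapsto Pz+\im c$.

\vspace{\baselineskip}

\section{Embedded 3-folds as Orbits}\label{repsec}

From here on, $M=\G$ is curved.

\subsection{Admissible Triples}

Let $V$ be a 4-dimensional complex representation of $\g$, let $\h$ be an invariant, nondegenerate Hermitian form on $V$, and let $v\in V$. Call $(V,\h,v)$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $\h(v,v)=0$;
\item $\{\xi\in\C\g:\xi v\in\C v\}=\C L$;
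\item $v$ generates $V$; that is, $\G v$ spans $V$.
\end{enumerate}
Note that $\h$ is then indefinite.

\begin{lem}\label{triplelem}
The germs at $o$ of equivariant embeddings of $M$ are exactly the maps $f(g)=[gv]$ given by admissible triples.
\end{lem}

\begin{proof}
First consider any orbit map $f(g)=[gv]$. Its differential at $o$ is the restriction to $\g$ of
\begin{align*}
&\C\g\to V/\C v,
&&\xi\mapsto\xi v,
\end{align*}
so $f$ is CR if and only if $L$ is in the kernel of this map. Now $\C L\cap\g=0$, while a larger kernel leaves an image of real dimension at most two. Hence (ii) says exactly that $f$ is a CR immersion. Condition (i) says that $f$ maps into $\Q$. An isometry of $\h$ is a scalar multiple of an element of $SU_\star$, so every admissible triple gives an equivariant embedding.

Conversely, let $f$ be an equivariant embedding. The restriction of $\h$ to a hyperplane has rank at least two, so a plane section of $\Q$ is empty, a point, a 3-sphere, or the Levi-flat cone $|Z_1|=|Z_2|$. As $M$ is Levi-nondegenerate and curved, $f$ maps no open set into a plane. Preimages of planes are therefore closed and nowhere dense, and we can successively choose $x_1,\dots,x_5$ in the interior of $N$ so that no four of the $f(x_j)$ are coplanar.

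A projective transformation is determined by its values at these five points, and depends smoothly on them. Since $g_\star f(x_j)=f(gx_j)$, the map $g\mapsto g_\star$ is a well-defined, smooth local homomorphism to $SU_\star$ modulo its finite center. Its differential makes $V=\C^4$ a representation of $\g$ preserving $\h$, and $f(g)=[gv]$ near $o$, where $[v]=f(o)$. Conditions (i) and (ii) follow from the first paragraph, and (iii) holds because the image of $f$ lies in no plane.
\end{proof}

\subsection{Second Fundamental Form $(\II)$}

Let $F$ be a local lift of a CR embedding $f$ to $\C^4\setminus\{0\}$. At each point, $F$ and its first derivatives span a complex 3-space $V_1$. The second fundamental form is the symmetric, complex-bilinear form on $\C TM$ given by
\begin{align}\label{IIdef}
\II(\xi,\xi')=\xi\xi'F\mod V_1.
\end{align}
For an admissible triple we take $F(g)=gv$ and left-invariant vector fields, so that at $o$
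\begin{align}\label{IIorbit}
&V_1=\C v+(\C\g)v,
&&\II(\xi,\xi')=\xi\xi'v\mod V_1,
&&\II(\xi,L)=0.
\end{align}
If instead $M\subset\C^2$ and $F$ is holomorphic, then $\II=\sum F_{z_jz_k}\,\dd z_j\,\dd z_k$ modulo $V_1=\langle F,F_{z_1},F_{z_2}\rangle_\C$.

\begin{rem}
In \cite[\S4.3.1]{Por21}, $\II$ is defined to be $a\eta^2+2b\eta\kappa+c\kappa^2$, using frames $(\vv_0,\dots,\vv_3)$ of $\C^4$ with $\vv_0=F$ and
\begin{align*}
&\dd\vv_0=\lambda\vv_0+\eta\vv_1+\kappa\vv_3,
&&(\dd\vv_1,\dd\vv_3)\equiv\pm(a\eta+b\kappa,\ b\eta+c\kappa)\vv_2\mod V_1.
\end{align*}
Substitution shows that \eqref{IIdef} is this form times $\pm\vv_2$, so the ranks agree.
\end{rem}

\vspace{\baselineskip}

\section{Classification: Simple Case}\label{simplesec}

A 3-dimensional Lie algebra is either simple or solvable. In this section $\g$ is simple, so $M=M_t$ with $t\neq0,\pm1$ and $\C\g\cong\mathfrak{sl}_2\C$. Because $K(L,L)\neq0$, the element $L$ is semisimple, and $\C\g$ has a basis $H,E_+,E_-$ with
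\begin{align*}
&H\in\C L,
&&[H,E_\pm]=\pm2E_\pm,
&&[E_+,E_-]=H.
\end{align*}
Condition (ii) says that $v$ is a weight vector, of weight $k$ say, with $E_+v\neq0$ and $E_-v\neq0$. Thus $k-2,k,k+2$ are all weights of $V$, and $V$ has an irreducible summand of dimension at least three. This leaves two possibilities:
\begin{align*}
&V=\C\g\oplus\C\ \text{ with }k=0,
&&\text{or}
&&V=S^3\C^2\ \text{ with }k=\pm1.
\end{align*}

\subsection{The Adjoint Representation: Rank$(\II)=2$}

Let $V=\C\g\oplus\C$. By (iii) both components of $v$ are nonzero, so after scaling the summands $v=(L,1)$. This vector satisfies (ii) and (iii). By Schur's Lemma, the invariant Hermitian forms are $(\xi,z)\mapsto aK(\overline\xi,\xi)+b|z|^2$ with $a,b$ real, and by \eqref{Killing} condition (i) means $b=-2ta$. So for each $t$ there is exactly one admissible triple, up to isomorphism and the scale of $\h$, and it has
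\begin{align*}
&\h=\diag(t+1,\ t-1,\ t^2-1,\ -2t),
&&\det\h=-2t(t^2-1)^2.
\end{align*}
As $\h$ is indefinite, the sign of the determinant shows that $SU_\star=SU(3,1)$ for $t>0$ and $SU_\star=SU(2,2)$ for $t<0$.

Here $E_\pm^2v=0$, while $E_+E_-v$ is a nonzero multiple of $(L,0)$, which is not in $V_1=\langle v,E_+v,E_-v\rangle_\C$. By \eqref{IIorbit}, $\rank(\II)=2$. We have obtained items (1) and (2) of Theorem \ref{mainthm} for $t\neq\pm1$.

\subsection{Binary Cubics: Rank$(\II)=1$}

Let $V=S^3\C^2\subset(\C^2)^{\otimes3}$. On $\C^2$ we have $K(\xi,\xi')=-2\tr(\xi\xi')$, so $L=\lambda H$ with $\lambda^2=-\frac12$. The automorphism $(X,Y,W)\mapsto(-X,-Y,W)$ of $\g_t$ sends $L$ to $-L$. It therefore integrates to a CR symmetry of $M_t$ which interchanges the cases $k=\pm1$, and we may assume $k=1$. In a basis $e_+,e_-$ of $\C^2$ with $H=\diag(1,-1)$, we then have, up to scale,
\begin{align*}
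v=e_+\otimes e_+\otimes e_-+e_+\otimes e_-\otimes e_++e_-\otimes e_+\otimes e_+.
\end{align*}
This vector satisfies (ii) and (iii), and it remains to test (i).

Being $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$, the algebra $\g$ preserves a nondegenerate Hermitian form on $\C^2$. By Schur's Lemma, $\h$ is a real multiple of the induced form on $V$, and we take the multiple to be one. Write the Gram matrix of $e_+,e_-$ as
\begin{align*}
&G=\begin{bmatrix}p&r\\\overline r&q\end{bmatrix},
&&\Delta=pq-|r|^2\neq0.
\end{align*}
Since $X$ and $Y$ are skew-adjoint, $\overline L=X-\im Y$ is minus the adjoint of $L$, namely $-\overline\lambda G^{-1}HG$. Therefore
\begin{align*}
2t=K(\overline L,L)=\tr(G^{-1}HGH)=\frac{2(pq+|r|^2)}{\Delta}.
\end{align*}
It follows that $2pq=(t+1)\Delta$ and $2|r|^2=(t-1)\Delta$. In particular $p\neq0$, and
\begin{align*}
\h(v,v)=3p^2q+6p|r|^2=\tfrac32\,p\,\Delta\,(3t-1).
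\end{align*}
The triple is thus admissible if and only if $t=\frac13$. In that case $\g=\mathfrak{su}(1,1)$ and the form on $\C^2$ is indefinite. The four cubic monomials in an orthogonal basis of $\C^2$ are orthogonal with alternating signs, so $SU_\star=SU(2,2)$.

The space $V_1$ is the sum of the weight spaces $3,1,-1$. It contains $E_+^2v=0$ and $E_+E_-v$, but not $E_-^2v$, which is nonzero of weight $-3$. Hence $\rank(\II)=1$, and we have item (3).

\vspace{\baselineskip}

\section{Classification: Solvable Case}\label{solvsec}

Now let $\g$ be solvable, so that $M$ is locally a tube as in \S\ref{tubesec}. We write $z=x+\im y$ for points of $\C\ab\cong\C^2$, and call a holomorphic map $F:\C^2\to\C^4$ \emph{full} if its values span $\C^4$.

\begin{lem}\label{polarlem}
Let $F,F'$ be full, and let $\h,\h'$ be nondegenerate Hermitian forms. Then $\h(F,F)$ is not identically zero. If $\h(F,F)=\h'(F',F')$, then $F'=UF$ for a linear isometry $U$ from $\h$ to $\h'$.
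\end{lem}

\begin{proof}
The function $\h(F(z'),F(z))$ is antiholomorphic in $z'$ and holomorphic in $z$, so it is determined by its values on $z'=z$. It is nonzero because $F$ is full. If $\h(F,F)=\h'(F',F')$, the values of $F$ and of $F'$ therefore have the same inner products. Choose four points where the values of $F$ form a basis, and let $U$ be the isometry taking them to the corresponding values of $F'$. Then $F'(z)-UF(z)$ is orthogonal to a basis, so it vanishes.
\end{proof}

\subsection{Three Embedded Tubes}\label{existsec}

For $\epsilon=\pm1$, and with coordinates $Z_0,\dots,Z_3$ on $\C^4$, consider the full maps and Hermitian forms
\begin{align*}
F_\epsilon&=(1,\ z_1,\ z_2,\ z_1^2+\epsilon z_2^2),
&\h_\epsilon&=|Z_1|^2+\epsilon|Z_2|^2-\Re(\overline Z_0Z_3)-2|Z_0|^2,\\
F_\cub&=(1,\ z_1,\ z_1^2,\ z_1^3+4z_2),
&\h_\cub&=\Im(\overline Z_0Z_3-3\overline Z_1Z_2).
\end{align*}
The signature of $\h_1$ is $(3,1)$, and that of $\h_{-1}$ and $\h_\cub$ is $(2,2)$. Expanding,
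\begin{align}\label{squares}
&\h_\epsilon(F_\epsilon,F_\epsilon)=2(y_1^2+\epsilon y_2^2-1),
&&\h_\cub(F_\cub,F_\cub)=4(y_2-y_1^3).
\end{align}
Each $[F]$ is a holomorphic embedding of $\C^2$, and by \eqref{squares} it maps the corresponding tube of \eqref{tubetable} into $\Q$. Every $g\in\G$ multiplies the relevant polynomial in \eqref{squares} by a positive constant, namely $1$ or $\e^{3s}$. By Lemma \ref{polarlem}, $F\circ g$ is then a constant multiple of $UF$ for an isometry $U$, so the embeddings are equivariant.

The nonzero second derivatives of $F_\epsilon$ are $F_{z_1z_1}=\epsilon F_{z_2z_2}=(0,0,0,2)\notin V_1$, so $\rank(\II)=2$. The only one for $F_\cub$ is $F_{z_1z_1}=(0,0,2,6z_1)\notin V_1$, so $\rank(\II)=1$. This realizes item (4), as well as items (1) and (2) for $t=\pm1$.

\subsection{Curves of Degree at Most Three}

It remains to show that there are no other embeddings. Let $(V,\h,v)$ be admissible. By (ii), $\C\ab$ acts faithfully on $V$, and we regard its elements as operators. Since $T$ is invertible, $\ab=[\g,\g]$, so these operators are nilpotent by Lie's Theorem. Put
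\begin{align*}
&w=\e^{-\im y_0}v,
&&F(z)=\e^zw\qquad(z\in\C\ab).
\end{align*}
We have $\e^{\im y_0}X\e^{-\im y_0}=X-\im Ty_0=L$, so $w$ is an eigenvector of $X$. Consequently
\begin{align*}
\e^x\e^{sX}v=\e^{x+\im\e^{sT}y_0}\,\e^{sX}w\ \in\ \C\,F(x+\im\e^{sT}y_0).
\end{align*}
In the tube coordinates \eqref{tubemap} the embedding is thus $[F]$, and $F$ is full by (iii). The elements of $\ab$ commute and are skew-adjoint, so
\begin{align}\label{poly}
\h(F(z),F(z))=\h(w,\e^{z-\overline z}w)=\sum_{j=0}^3\frac{(2\im)^j}{j!}\,\h(w,y^jw)=:\varrho(y).
\end{align}
This is a real polynomial on $\ab$ of degree at most three. It vanishes on $\Gamma$, and it is nonzero by Lemma \ref{polarlem}.

Suppose $\deg\varrho\leq2$. As no arc of $\Gamma$ is straight, $\varrho=0$ is a nondegenerate conic. It is not a parabola, whose tube is flat by \eqref{tubetable}. In suitable affine coordinates, then, $y_0=(1,0)$ and $\varrho$ is a constant multiple of $y_1^2+\epsilon y_2^2-1$.

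Suppose $\deg\varrho=3$. By \eqref{poly}, some $n\in\ab$ has $n^3\neq0$ and so is a single Jordan block. Every operator commuting with $n$ is a polynomial in $n$, and nilpotency excludes a constant term. Hence
\begin{align*}
\C\ab\subset\mathfrak m=\langle n,n^2,n^3\rangle_\C.
\end{align*}
Write $[X,n]\equiv\alpha n$ modulo $\langle n^2,n^3\rangle_\C$. The Leibniz rule gives $[X,n^j]=jn^{j-1}[X,n]$, so $\ad X$ is triangular on $\mathfrak m$ with diagonal entries $\alpha,2\alpha,3\alpha$. The invariant plane $\C\ab$ maps onto $\mathfrak m/\langle n^2,n^3\rangle_\C$, so the eigenvalues of $T$ are $\alpha$ and one of $2\alpha,3\alpha$. Since $M$ is curved, \eqref{tubecrit} forces them to be $\alpha\neq0$ and $3\alpha$, and $\alpha=\frac14\tr T$ is real. As $y_0$ is not an eigenvector, there is an eigenbasis in which $y_0=(1,1)$, and $\Gamma$ is the curve $y_2=y_1^3$, $y_1>0$. Thus $y_2-y_1^3$ divides $\varrho$, and the quotient is constant by degree.

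In both cases, $\varrho$ becomes one of the polynomials \eqref{squares} after a real rescaling of $\h$, which does not change $\Q$. By Lemma \ref{polarlem}, $F$ differs from $F_\epsilon$ or $F_\cub$ by an isometry. So the embeddings of \S\ref{existsec} are the only ones with solvable $\g$, and the proof of Theorem \ref{mainthm} is complete. \qed

\vspace{\baselineskip}

\end{document}
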